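\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{Testing Expansion Beyond the Cheeger Barrier:\\[0.2em]
\Large A Subquadratic Gap and a Lower Bound for Random-Walk Testers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known sublinear testers for expansion in bounded-degree graphs accept conductance $\phi$ but reject only conductance $O(\phi^2)$. We show that this quadratic gap, inherited from Cheeger's inequality, is not forced by the query model.

We work with the problem of Peng and Shen, in which only a constant fraction of the vertices must induce an expander. For every small $\phi\ge(\ln n)^{-6}$, we give a tester with rejection threshold $\phi^{2-1/40}$ and $n\exp(-\Omega(\phi^{-1/6}))$ queries. This is $o(n)$ whenever $\phi\to0$, and it is $n^{0.995}$ at $\phi=(\ln n)^{-6}$. The result is new even for distinguishing an expander from a graph with a sparse bisection. We also show that the barrier is real for the standard method: for every $\delta>0$, a tester that only samples endpoints of walks from random vertices needs $n^{1-\delta}$ samples at threshold $C_\delta\phi^2$.

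Our tester enumerates all labelings of a sublinear sample, so its running time is not sublinear. Its main tool is a local electrical-flow procedure that turns each labeling into a partition, using the same queries for all labelings. The part of the graph that this procedure leaves unlabeled splits into small pieces, which are read and contracted.
\end{abstract}

\section{Introduction}

The conductance of a graph is defined by cuts, but sublinear algorithms observe it through random walks. The two are only loosely related. A graph of conductance $\phi$ may have relaxation time of order $\phi^{-2}$, and so may a graph with a cut of conductance $\phi^2$. Algorithms that read the whole graph can separate these cases, for small enough $\phi$, by using flows~\cite{LR99,ARV09}. Sublinear algorithms have had no such tool.

Expansion testing began with Goldreich and Ron~\cite{GR02,GR00}. Czumaj and Sohler~\cite{CS10} obtained rejection threshold $\Theta(\phi^2/\log n)$ with about $\sqrt n$ queries. Kale and Seshadhri~\cite{KS11} and Nachmias and Shapira~\cite{NS10} obtained $\mu\phi^2$ with $n^{1/2+O(\mu)}$ queries, a bound that becomes linear once $\mu$ is a large constant. The square reappears in testing cluster structure~\cite{CPS15,CKKMP18} and in testing expansion of every component~\cite{DG25,Mel26}. Chiplunkar et al.~\cite{CKKMP18} point to this extra separation as a reason why even the case of a single cluster is not understood.

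Peng and Shen~\cite{PS26} recently studied a more robust problem. Their YES graphs contain a large induced expander and are otherwise arbitrary. They reach threshold $\Theta(\phi^2/\log n)$, and their upper and lower bounds concern the multiplier in front of $\phi^2$. We ask about the exponent.

\begin{quote}
\emph{Must a tester with $o(n)$ queries lose a square in the conductance?}
\end{quote}

We show that it need not.

\subsection{Query model and testing promises}

The input is a simple graph $G=(V,E)$ on $n$ vertices, with maximum degree at most a constant $d$. A query $(v,i)$ returns the $i$-th neighbor of $v$, if there is one. The \emph{inner conductance} of $G[U]$ is the minimum of $|E(S,U\setminus S)|/(d|S|)$ over all $S\subseteq U$ with $0<|S|\le|U|/2$. Following~\cite{PS26}, we write $G\in\cP_{\alpha,\phi}$ if some set $U$ of at least $\alpha n$ vertices induces a graph of inner conductance at least $\phi$. We call $U$ a \emph{core}.

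Fix $\alpha\in(0,1]$ and $\kappa\in(0,1)$. A tester has \emph{rejection threshold} $\psi$ if it accepts graphs in $\cP_{\alpha,\phi}$ and rejects graphs outside $\cP_{\kappa\alpha,\psi}$, each with probability at least $2/3$. For $\alpha=1$ and $\kappa=3/4$, such a tester distinguishes graphs of conductance $\phi$ from graphs with a bisection of conductance below $\psi/2$. This is the basic partition-testing problem of~\cite{CKKMP18}. We count queries and place no restriction on computation.

\subsection{Main results}

\noindent\textbf{A tester beyond the Cheeger barrier.}

\begin{theorem}[Subquadratic gap; informal]\label{thm:main-informal}
Fix $d,\alpha,\kappa$. There are $c,\phi_0>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item For $(\ln n)^{-6}\le\phi\le\phi_0$, there is a tester with rejection threshold $\phi^{2-1/40}$ that makes at most $n\exp(-\phi^{-1/6}/200)$ queries.
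\item For $\exp(-(\ln n)^{1/4})\le\phi\le(\ln n)^{-6}$, there is a tester with rejection threshold $c\,\phi^2\bigl(\ln n/\ln^2(1/\phi)\bigr)^{1/6}$ that makes at most $n^{0.995}$ queries.
\end{enumerate}
\end{theorem}

Thus at conductance $\phi=(\ln n)^{-6}$, the threshold $\phi^{1.975}$ is attainable with $n^{0.995}$ queries. We know of no earlier $o(n)$-query tester for general bounded-degree graphs with threshold $\omega(\phi^2)$.

The theorem does not determine the right threshold, and we have not optimized its exponents. For constant $\phi$ it saves only a constant factor over reading the graph, although this factor is exponential in a power of $1/\phi$.

\vspace{0.5em}
\noindent\textbf{The barrier for random-walk testers.}
An \emph{endpoint tester} draws uniformly random start vertices. For any start $x$ that it has drawn and any length $t$, it may request the endpoint of a fresh $t$-step lazy walk from $x$. Requests may be adaptive, and each start or endpoint counts as one sample. The testers of~\cite{GR00,CS10,KS11,NS10,CPS15} and the sampling procedure of~\cite{PS26} have this form.

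\begin{theorem}[Lower bound for endpoint testers; informal]\label{thm:lower-informal}
Let $d=10$, $\alpha=1$ and $\kappa=3/4$. For every $\delta>0$ there is $C$ such that, for small $\phi\ge n^{-o(1)}$, endpoint testers with rejection threshold $C\phi^2$ need $n^{1-\delta}$ samples.
\end{theorem}

At $\phi=(\ln n)^{-6}$, endpoint testers therefore need $n^{1-o(1)}$ samples for a problem that Theorem~\ref{thm:main-informal} solves with $n^{0.995}$ queries.

\subsection{Related work}

\noindent\textbf{Lower bounds for general testers.}
The noisy-parity bounds of~\cite{CKKMP18,PS26,Mel26} show that a constant rejection threshold requires a query exponent above $1/2$. They keep $\phi$ fixed and do not address the power of $\phi$ in the threshold.

\vspace{0.5em}
\noindent\textbf{Partitioning in superpolynomial time.}
Arora, Barak and Steurer~\cite{ABS15} combine a decomposition into small sets with an enumeration over a low-dimensional space. Our two phases follow a similar dichotomy, but their guarantee passes through Cheeger's inequality. Manurangsi and Trevisan~\cite{MT18} trade mildly exponential time for better approximations of balanced separators. Both works read the entire input.

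\vspace{0.5em}
\noindent\textbf{Sources of the techniques.}
Enumerating the labelings of a sample goes back to Goldreich, Goldwasser and Ron~\cite{GGR98}. Reusing queries across guesses is the proof-oblivious simulation of Gur and Rothblum~\cite{GuR18}. Matching fresh walks against precomputed ones is used in clustering oracles~\cite{GKLMS21}. Removing edges that carry a large electrical flow comes from Christiano et al.~\cite{CKMST11}. We also use well-linked decompositions~\cite{Rac02,CKS05}, correlated sampling~\cite{KT02}, and the entropy method for gradients of walk distributions~\cite{BDKY15}.

\subsection{Open questions}

Can threshold $\phi^{1+o(1)}$ be reached with $o(n)$ queries? For constant $\phi$, can any subquadratic threshold be reached with $o(n)$ queries? We also do not know whether the query count in Theorem~\ref{thm:main-informal} can be brought close to $\sqrt n$, or whether the enumeration can be avoided.

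\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} collects basic estimates. Section~\ref{sec:tester} proves the upper bound, and Section~\ref{sec:lower} proves the lower bound.

\section{Technical overview}\label{sec:overview}

\subsection{The tester}

Let $\Gamma\gg1$ be the factor by which we want to beat $\phi^2$. A NO instance has a coloring $f$ with small color classes and at most $\Gamma\phi^2n$ bichromatic edges. A walk of length $\phi^{-2}$ crosses about $\Gamma$ of these edges, so it forgets the color of its start. Shorter walks remember the color, but need not spread through the core of a YES instance.

Call a vertex \emph{fast} if a short walk from it already spreads over many vertices. We gain the factor $\Gamma$ in one way near fast vertices and in another way away from them.

\subsubsection{Near fast vertices: guessing colors and rounding by flows}

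We sample about $n/r^2$ \emph{anchors} and run $r$ short walks from each. A fast vertex can meet one of these walks using roughly $r$ walks of its own. It then becomes a \emph{seed} and inherits the color of the anchor. If the colors of the anchors are guessed correctly, almost all seeds are colored correctly.

Next we extend the colors from the seeds by walks of length about $\phi^{-2}$. The extension may leak across the cut of $f$. Since this cut is small, a large leak forces a large potential drop on an $\Omega(1/\Gamma)$ fraction of its edges. We slow down every edge with a large drop and repeat. In one of the first $O(\Gamma)$ rounds the leak is small. That round gives a partition with far fewer than $\phi n$ crossing edges.

There are $\exp(O(n/r^2))$ guesses, so a sample of roughly $n/r^2$ vertices can evaluate all of them, provided that the queries do not depend on the guess. The slowed edges do depend on it. We show that a walk is turned back by a slowed edge only about $\Gamma^5$ times, with an exponential tail. We can therefore explore all possible patterns of such refusals in advance. The overhead is $\exp(\widetilde O(\Gamma^6))$, which is small compared with the saving $r$.

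\subsubsection{Away from fast vertices: reading small pieces}

The first phase may leave a large uncolored region $B$, but this region has few fast vertices. It therefore splits into small clusters with $O(n/K)$ edges between them, for a large parameter $K$. We read each cluster that we visit and refine it into well-linked pieces. Contracting the pieces shortens the necessary walks by a factor of about $K$. It enlarges the cut of $f$ only by the logarithm of the cluster size. On the contracted graph, walks that spread through a core no longer forget $f$, and a second round of guessing decides the instance.

Reading a cluster costs more than the first phase saves. The second phase therefore uses a much larger value of $r$. It calls the first phase as an oracle, and the first phase never calls it.

\subsection{The lower bound for endpoint testers}

We take two double covers of a subdivided expander, one connected and one disconnected. In both, we add a $C\phi^2$ fraction of edges between the two sheets. Long walks forget their sheet through these edges. Short walks see only a forest, on which the two covers look the same.

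\section{Preliminaries}\label{sec:prelim}

Put $\beta=(1-\kappa)\alpha$ and $m=\lceil2/(\kappa\alpha)\rceil+1$. Unless stated otherwise, implicit constants depend only on $d,\alpha,\kappa$. For a map $f$ on $V$, let $\partial f$ be the number of edges whose endpoints have different values. For a scalar or vector-valued function $u$ and an edge $e=xy$, write $\nabla_eu=u(x)-u(y)$.

\begin{lemma}[NO instances]\label{lem:no}
If $G\notin\cP_{\kappa\alpha,\psi}$, there is $f:V\to[m]$ with $\partial f=O(\psi n)$ and every class of size at most $(\alpha-\beta)n$.
\end{lemma}
\begin{proof}
The sparse-cut partition lemma of~\cite{PS26} gives parts of size below $\kappa\alpha n$, with fewer than $\psi dn(\lfloor\log_2(1/(\kappa\alpha))\rfloor+1)$ edges between them. While two parts have size below $\kappa\alpha n/2$, merge them. At most $m$ parts remain.
\end{proof}

\begin{lemma}[YES instances]\label{lem:yes}
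Let $G[U]$ have inner conductance at least $\phi$, let $u:V\to\mathbb R^k$, and let $\bar u$ be a coordinatewise median of $u$ on $U$. Then
\[
\sum_{x\in U}\|u(x)-\bar u\|_1\le\frac1\phi\sum_{e\in E}\|\nabla_eu\|_1 .
\]
\end{lemma}
\begin{proof}
In each coordinate, apply the conductance bound to the subsets $\{u>\bar u+\tau\}$ and $\{u<\bar u-\tau\}$ of $U$, and integrate over $\tau>0$.
\end{proof}

\paragraph{Walks on pieces.}
The lazy walk $P$ of a graph follows each incident edge with probability $1/(2d)$ and otherwise stays put. Write $L=I-P$. Given a partition of $V$ into \emph{pieces}, let $\Pi$ be the operator that averages over each piece. The \emph{walk of mean length} $t\ge1$ is
\[
Q=\sum_{j\ge0}\frac{t^j}{(1+t)^{j+1}}\,\Pi(P\Pi)^j=\bigl(I+t(I-\Pi P\Pi)\bigr)^{-1}\Pi .
\]
It is symmetric, stochastic and positive semidefinite. If no partition is mentioned, the pieces are singletons.

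For a scale $s\ge1$, the \emph{heavy part} of row $x$ is the vector $H_x$ with $H_x(z)=\max\{Q(x,z)-1/s,0\}$. We call $x$ \emph{fast} if $\|H_x\|_1\le3/4$. The \emph{noise} of a map $f$ is
\[
\nu(Q,f)=\frac1n\sum_{x,y:\,f(x)\ne f(y)}Q(x,y).
\]

\begin{lemma}[Noise and smoothness]\label{lem:smooth}
Let $E'$ be the set of edges between distinct pieces.
\begin{enumerate}
\item If $f$ is constant on pieces, then $\nu(Q,f)\le t\,\partial f/n$.
\item If $u\in[0,1]^V$, then $\sum_e|\nabla_eQu|=O\bigl(\sqrt{|E'|\,n/t}\bigr)$.
\item $\sum_{xy\in E}\|H_x-H_y\|_1=O\bigl(\sqrt{|E'|\,n\ln(1+s)/t}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From a uniform start, each step of $P$ crosses a given edge with probability $1/(dn)$. This proves item~1.

For any $u$, the function $h=Qu$ is constant on pieces. Moreover,
\begin{equation}\label{eq:resolvent}
t\langle v,Lh\rangle=\langle v,u-h\rangle\qquad\text{for every $v$ that is constant on pieces.}
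\end{equation}
For $u\in[0,1]^V$, taking $v=h$ gives $\sum_e(\nabla_eh)^2\le dn/(2t)$. Item~2 follows by Cauchy--Schwarz on $E'$.

For item~3, let $p_z=Q(\cdot,z)$ and let $\bar p_{z,e}$ be the larger value of $p_z$ at the endpoints of $e$. Apply~\eqref{eq:resolvent} with $h=p_z$ and $v=\ln(1+sp_z)$. This gives
\[
\sum_e\frac{(\nabla_ep_z)^2}{\bar p_{z,e}+1/s}\le\sum_e\nabla_ep_z\,\nabla_ev\le\frac{2d\ln(1+s)}t .
\]
Only pairs $(z,e)$ with $e\in E'$ and $\bar p_{z,e}>1/s$ contribute to the sum in item~3, and each contributes at most $|\nabla_ep_z|$. The sum of $\bar p_{z,e}+1/s$ over these pairs is at most $4|E'|$. Cauchy--Schwarz completes the proof.
\end{proof}

\section{The tester}\label{sec:tester}

\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]\label{thm:main}
Fix $d\ge1$, $\alpha\in(0,1]$ and $\kappa\in(0,1)$. There are $c,\phi_0>0$ such that the following holds. Suppose that $0<\phi\le\phi_0$ and
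\[
\ln^3(1/\phi)\le D\le\min\Bigl\{\phi^{-1/6},\ \frac{\ln n}{200}\Bigr\},
\qquad\text{and put}\qquad
\psi=c\,\phi^2\Bigl(\frac{D}{\ln^2(1/\phi)}\Bigr)^{1/6}.
\]
Then Algorithm~\ref{alg} makes at most $ne^{-D}$ queries. It accepts graphs in $\cP_{\alpha,\phi}$ and rejects graphs outside $\cP_{\kappa\alpha,\psi}$, each with probability at least $2/3$.
\end{theorem}

The two parts of Theorem~\ref{thm:main-informal} are the cases $D=\phi^{-1/6}/200$ and $D=(\ln n)/200$.

\subsection{The algorithm}

We choose a small constant $\varepsilon\le\beta/20$, then a small constant $c_1\le1$, and finally $\phi_0$. The notation $o(1)$ refers to $\phi\to0$, which also forces $D$ and $n$ to be large. Set
\[
\Gamma=c_1\bigl(D/\ln^2(1/\phi)\bigr)^{1/6},\qquad K=\lceil\varepsilon^{-6}\Gamma D^2\rceil,
\]
and
\begin{align*}
r_1&=\lceil e^{3D}\rceil,& s_1&=r_1^3,& t_1&=K^2D,& \Lambda_1&=K^2,\\
r_2&=s_1^7,& s_2&=r_2^3,& t_2&=D/(\varepsilon^2\phi^2K),& \Lambda_2&=\lceil\varepsilon^{-2}\rceil .
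\end{align*}
For small $\phi_0$ we have $1\le\Gamma\le\phi^{-1/36}$, $K\le1/\phi$, $\Lambda_i\le r_i$, and $s_2=O(e^{189D})<\alpha n/2$. Every fixed power of $1/\phi$ is $e^{o(D)}$.

The algorithm uses three randomized procedures, defined in the next subsection.
\begin{itemize}
\item \textsc{Seeds} samples anchors and assigns an anchor to each vertex of a set $Z$ of seeds. A coloring of the anchors by $[m]$ thus \emph{induces} a coloring $a:Z\to[m]$.
\item \textsc{Round} turns $a$ into a short list of maps $g:V\to[m]\cup\{\bot\}$.
\item \textsc{Pieces} partitions a vertex set $B$ into small pieces.
\end{itemize}
Each procedure has its own fixed random tapes and is evaluated only at the vertices where it is needed. We write $G_B$ for the graph on $V$ formed by the edges inside $B$.

\begin{algorithm}[ht]
\caption{\textsc{FlowTest}$(G,\alpha,\kappa,\phi,D)$}\label{alg}
\begin{enumerate}[leftmargin=2em,itemsep=0.2em]
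\item Let $Q_1$ be the walk of mean length $t_1$ on $G$. Run $\textsc{Seeds}(Q_1,r_1,\Lambda_1)$, with seed set $Z_1$. The \emph{candidates} are the maps that \textsc{Round} produces from the induced colorings.
\item From one common sample, estimate the following to within $\varepsilon\phi/2$ for every candidate $g$:
\[
\partial g/n,\qquad \max_{i\in[m]}|g^{-1}(i)|/n,\qquad |Z_1\cap g^{-1}(\bot)|/n .
\]
\item If no candidate has estimates at most $\varepsilon\phi$, $\alpha-\beta/2$ and $1/K$, respectively, \textbf{accept}. Otherwise fix such a candidate $g$ and put $B=g^{-1}(\bot)$.
\item Let $Q_2$ be the walk of mean length $t_2$ on $G_B$ with the partition $\textsc{Pieces}(B)$. Run $\textsc{Seeds}(Q_2,r_2,\Lambda_2)$, with seed set $Z_2$.
\item From one common sample, estimate the following to within $\varepsilon/2$ for every induced coloring $a:Z_2\to[m]$:
\[
\max_{i\in[m]}|a^{-1}(i)|/n,\qquad \operatorname{conflict}(a)=\frac1n\sum_{x,y\in Z_2:\ a(x)\ne a(y)}Q_2(x,y).
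\]
\item If some $a$ has estimates at most $\alpha-\beta/2$ and $\varepsilon$, respectively, \textbf{reject}. Otherwise \textbf{accept}.
\end{enumerate}
Stop with an arbitrary answer if the budget of $ne^{-D}$ queries is exhausted.
\end{algorithm}

\subsection{Analysis}

\subsubsection{Passing colors through collisions}

Let $Q$ be a walk of mean length $t$, let $1\le\Lambda\le r\le\sqrt n$ be integers, and define fast vertices at scale $s=r^3$. The procedure $\textsc{Seeds}(Q,r,\Lambda)$ draws $\lceil n/r^2\rceil$ independent uniform anchors. It runs $r$ walks from each anchor and stores their endpoints.

Each vertex $x$ has its own $\Lambda r$ independent walks, called \emph{probes}. If their total length exceeds twice its mean, they are discarded. By Chebyshev's inequality this has probability at most $2/r$. Otherwise $x$ is a seed if some probe ends at a stored endpoint. In that case $x$ is assigned the anchor $A(x)$ of the first such collision.

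\begin{lemma}[Seeds]\label{lem:seeds}\leavevmode
\begin{enumerate}
\item For every map $f$, the expected number of seeds with $f(A(x))\ne f(x)$ is at most $4\Lambda\nu(Q,f)n$.
\item The expected number of fast vertices that are not seeds is $O(n/\sqrt\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $x$, the number of pairs consisting of a stored walk and a probe of $x$ lies between $\Lambda n$ and $2\Lambda n$. A given pair collides and has anchor $z$ with probability $Q^2(x,z)/n$. Since $\nu(Q^2,f)\le2\nu(Q,f)$, a union bound gives item~1.

For item~2, put $S(x,v)=\min\{Q(x,v),1/s\}$ and $\mu(x)=\sum_vS(x,v)$. The matrix $S$ is symmetric, and fast vertices have $\mu(x)\ge1/4$. For the analysis, call a walk from $x$ to $v$ \emph{light} with probability $S(x,v)/Q(x,v)$, independently for all walks. Let $Y_x$ count the colliding pairs at $x$ in which both walks are light. Then
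\[
\E Y_x\ge\Lambda\sum_vS(x,v)\mu(v).
\]

Two pairs are independent unless they share an anchor or a probe. Condition on one pair being counted. There are fewer than $\Lambda r^2$ other pairs with the same anchor. Each contains a fresh walk, so it is counted with probability at most $1/s$. There are at most $2n/r$ pairs with the same probe and another anchor, and each is counted with probability at most $1/n$. Hence
\[
\operatorname{Var}Y_x\le(1+\Lambda/r+2/r)\,\E Y_x\le4\,\E Y_x,
\]
and $\Pr[Y_x=0]\le4/\E Y_x$.

Let $V_0=\{v:\mu(v)<\Lambda^{-1/2}\}$. By symmetry, $\sum_x\sum_{v\in V_0}S(x,v)\le n/\sqrt\Lambda$. So all but $8n/\sqrt\Lambda$ vertices satisfy $\sum_{v\in V_0}S(x,v)\le1/8$. A fast vertex with this property has $\E Y_x\ge\sqrt\Lambda/8$. It fails to be a seed with probability at most $32/\sqrt\Lambda+2/r$.
\end{proof}

\subsubsection{Oblivious rounding by electrical flows}

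The next lemma is where the factor $\Gamma$ is gained. Its implicit constants may depend on $\eta$.

\begin{lemma}[Oblivious rounding]\label{lem:round}
Fix $\eta>0$, let $\phi$ be sufficiently small, and let $1\le\Gamma\le\phi^{-1/8}$ and $\phi^2\le\sigma\le1$. There is a randomized procedure \textsc{Round} that associates with every partial coloring $a:Z\to[m]$ a list of $\phi^{-O(1)}$ maps $g:V\to[m]\cup\{\bot\}$, with the following properties.
\begin{enumerate}
\item For each vertex $x$, it explores a set $N(x)$ of $\exp(O(\Gamma^6\ln^2(1/\phi)))$ vertices that does not depend on $Z$ or $a$. The values $g(x)$ are determined by this exploration and the restrictions of $Z$ and $a$ to $N(x)$.
\item Suppose that $f:V\to[m]$ has $\partial f\le\Gamma\phi^2n$, and that $a$ differs from $f$ on at most $\sigma n$ vertices of $Z$. With probability at least $0.99$, some $g$ in the list satisfies
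\[
\partial g\le\eta\phi n,\qquad
|\{x:g(x)\notin\{f(x),\bot\}\}|\le\eta n,\qquad
|Z\cap g^{-1}(\bot)|=O(\sigma n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta>0$ be a small constant depending on $\eta,d,m$, and set
\[
\lambda_0=\zeta^2\phi^2,\qquad\lambda_1=\zeta\lambda_0/\sigma,\qquad\theta=\zeta^3/\Gamma,\qquad R=\lceil1/\theta\rceil,\qquad T=\lceil\phi^{-3}\rceil .
\]
We first analyze an ideal process, and then truncate it to obtain a local procedure.

\paragraph{The ideal process.}
Each edge has a speed $c_e\in\{1,\theta\}$. Put $w_e=c_e/(2d)$. Consider a walk whose step at $x$ is one of the following.
\begin{itemize}[itemsep=0pt]
\item With probability $\lambda_0$, it stops and outputs $0\in\mathbb R^m$.
\item If $x\in Z$, then with probability $\lambda_1$ it stops and outputs the unit vector $\mathbf e_{a(x)}$.
\item It proposes each incident edge $e$ with probability $1/(2d)$. It follows a proposed edge with probability $c_e$. Otherwise the proposal is \emph{refused}, and the walk stays at $x$.
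\item With the remaining probability, it stays at $x$.
\end{itemize}
Let $h(x)$ be the expected output from $x$, so that $h\ge0$ and $\|h(x)\|_1\le1$. Let $L_w$ be the Laplacian with weights $w$, and let $k$ denote multiplication by $\lambda_0+\lambda_1\one_Z$. Then
\begin{equation}\label{eq:h}
(L_w+k)h_i=\lambda_1\one_{a^{-1}(i)}\qquad(i\in[m]).
\end{equation}

The process has $R$ rounds and starts with all speeds equal to $1$. In each round, let $\hat h(x)$ be the average output of $T$ fresh walks from $x$. If $\|\hat h(x)-h(x)\|_1>\zeta\phi$, the ideal process replaces $\hat h(x)$ by $h(x)$. At the end of the round, every edge with $\|\nabla_e\hat h\|_1\ge\theta$ is \emph{slowed}, meaning that its speed becomes $\theta$ permanently.

Since $\zeta\phi\le\theta/4$, a newly slowed edge has $\|\nabla_eh\|_1\ge\theta/2$. An edge that keeps speed $1$ has $\|\nabla_eh\|_1\le2\theta$.

\paragraph{A round with a small leak.}
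In a given round, define
\begin{align*}
F&=\sum_{e=xy:\ f(x)\ne f(y)}w_e\|\nabla_eh\|_1,\\
J&=\sum_ew_e\|\nabla_eh\|_2^2+\lambda_1\sum_{x\in Z}\|h(x)-\mathbf e_{a(x)}\|_2^2+\lambda_0\sum_x\|h(x)\|_2^2 .
\end{align*}
Taking the inner product of~\eqref{eq:h} with $h-\mathbf e_f$ gives
\begin{align}
J&=\sum_ew_e\langle\nabla_eh,\nabla_e\mathbf e_f\rangle+\lambda_1\sum_Z\langle h-\mathbf e_a,\mathbf e_f-\mathbf e_a\rangle+\lambda_0\sum_V\langle h,\mathbf e_f\rangle\notag\\
&\le F+2\lambda_1\sigma n+\lambda_0n\ \le\ F+3\lambda_0n.\label{eq:J}
\end{align}
Summing~\eqref{eq:h} over $\{x:f(x)\ne i\}$ and over $i$ gives
\begin{equation}\label{eq:wrong}
\lambda_0\sum_x\sum_{i\ne f(x)}h_i(x)\le F+\lambda_1\sigma n=F+\zeta\lambda_0n .
\end{equation}

In every round $F\le\partial f$, so $J=O(\Gamma\phi^2n)$. Each newly slowed edge contributes $\Omega(\theta^2)$ to $J$. The total number of slowed edges is therefore
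\[
O(R\,\theta^{-2}\,\Gamma\phi^2n)=O(\Gamma^4\phi^2n)=o(\phi n).
\]

An edge is newly slowed at most once. Hence there is a round in which at most $\theta\,\partial f$ bichromatic edges of $f$ are newly slowed. Fix this round. Each such edge contributes at most $1$ to $F$, and every other bichromatic edge contributes at most $\theta$. Thus $F\le2\theta\,\partial f\le2\zeta\lambda_0n$, and~\eqref{eq:J} gives $J\le5\lambda_0n$. By Cauchy--Schwarz on the edges of speed $1$,
\[
\sum_e\|\nabla_e\hat h\|_1\le d\sqrt{mnJ}+o(\phi n)+\zeta\phi dn\le5d\sqrt m\,\zeta\phi n .
\]

For $\tau\in[1/2,3/4]$, put $g(x)=i$ if $\hat h_i(x)>\tau$, and put $g(x)=\bot$ if there is no such $i$. We check the three conclusions.
\begin{itemize}[itemsep=0pt]
\item Averaging over $\tau$ gives a threshold with $\partial g\le20d\sqrt m\,\zeta\phi n$.
\item If $g(x)=i\ne f(x)$, then $h_i(x)\ge1/4$. By~\eqref{eq:wrong}, there are at most $12\zeta n$ such vertices.
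\item If $x\in Z$ and $g(x)=\bot$, then $\|h(x)-\mathbf e_{a(x)}\|_2\ge1/5$. There are at most $25J/\lambda_1=O(\sigma n)$ such vertices.
\end{itemize}
For small $\zeta$, the ideal process thus satisfies item~2 with $\eta/2$ in place of $\eta$.

\paragraph{Walks have few refusals.}
Let $\mathcal E(u)=\langle u,(L_w+k)u\rangle$ be the energy in a given round. We claim that, for all $u\in\mathbb R^V$ and $i\in[m]$,
\begin{equation}\label{eq:cacc}
I:=\sum_{e=xy}w_e(\nabla_eh_i)^2\,\frac{u(x)^2+u(y)^2}2\le4\,\mathcal E(u).
\end{equation}
This is a discrete Caccioppoli inequality. By~\eqref{eq:h} we have $|L_wh_i|\le\lambda_0+\lambda_1\one_Z$ pointwise, so $\langle h_iu^2,L_wh_i\rangle\le\langle u,ku\rangle$. Also,
\[
\nabla_e(h_iu^2)=\nabla_eh_i\,\frac{u(x)^2+u(y)^2}2+\frac{h_i(x)+h_i(y)}2\,(u(x)+u(y))\,\nabla_eu .
\]
Cauchy--Schwarz now gives
\[
I\le\langle u,ku\rangle+2\sqrt{I\,\langle u,L_wu\rangle}\le\langle u,ku\rangle+I/2+2\langle u,L_wu\rangle,
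\]
which proves~\eqref{eq:cacc}.

Sum~\eqref{eq:cacc} over $i$ and keep only the edges newly slowed in this round. These edges have speed $1$ and $\|\nabla_eh\|_2^2\ge\theta^2/(4m)$, so
\[
\sum_{xy\text{ newly slowed}}\frac{u(x)^2+u(y)^2}{2d}\le\frac{32m^2}{\theta^2}\,\mathcal E(u).
\]
The energy of an earlier round is at most $1/\theta$ times that of a later round. Fix a round, and let $W$ be the diagonal matrix of one-step refusal probabilities. Summing the last inequality over the earlier rounds gives
\[
W\preceq b\,(L_w+k),\qquad b=32m^2R/\theta^3=O(\Gamma^4).
\]

Put $X=L_w+k+W$. Then $\|X^{-1}\|\le1/\lambda_0$ and $\|W^{1/2}X^{-1}W^{1/2}\|\le b/(b+1)$. The matrix $I-X$ describes a step with no stop and no refusal. Hence the probabilities of at least $M$ refusals, from the different starts, form the vector $(X^{-1}W)^M\one$. Their average is
\begin{equation}\label{eq:tail}
\frac1n\bigl\langle\one,\,X^{-1}W^{1/2}(W^{1/2}X^{-1}W^{1/2})^{M-1}W^{1/2}\one\bigr\rangle\le\frac1{\lambda_0}\Bigl(\frac b{b+1}\Bigr)^{M-1}.
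\end{equation}
Let $p=\phi^{20R}$. We fix $M=O(\Gamma^5\ln(1/\phi))$ so that the right side of~\eqref{eq:tail} is at most $p$.

\paragraph{The local procedure.}
\textsc{Round} uses the same random tapes as the ideal process, with two changes. It never corrects an estimate. It also ends a walk, with output $0$, after $T$ steps or $M$ refusals. Its list consists of the maps $g$ for all rounds and thresholds. The estimates are multiples of $1/T$, so there are at most $R(T+1)$ such maps.

Let $b_j$ be the expected fraction of \emph{bad} vertices, meaning those whose estimates differ between the two processes in one of the first $j$ rounds. A vertex can become bad in round $j$ only in one of the following ways.
\begin{itemize}[itemsep=0pt]
\item Its ideal estimate is corrected. By Hoeffding's inequality, this has probability $\exp(-\Omega(1/\phi))\le p$.
\item One of its ideal walks lasts $T$ steps or has $M$ refusals. From a uniform start, each walk does so with probability at most $2p$.
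\item One of its ideal walks, within $T$ steps, proposes an edge with an endpoint that is already bad.
\end{itemize}
Given the tapes of earlier rounds, the bad set is fixed. With stops ignored, the walk preserves the uniform distribution. The third event therefore has average probability at most $T^2b_{j-1}$. Thus $b_j\le(1+T^2)b_{j-1}+3Tp$, and $b_R\le\phi^3$. With probability at least $0.99$, at most $\phi^2n$ vertices are bad. They change each quantity in item~2 by $O(\phi^2n)$, which proves that item.

For item~1, ignore the stops. The trajectory of a walk is then determined by its tape and by the set of steps at which it is refused. There are at most $(T+1)^M$ possible sets. We explore all of these trajectories for each walk of $x$ in each round. For both endpoints of every proposed edge, we recursively explore the earlier rounds. This exploration does not depend on $Z$ or $a$, and it visits $T^{O(MR)}=\exp(O(\Gamma^6\ln^2(1/\phi)))$ vertices.
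\end{proof}

\subsubsection{Well-linked pieces}

In the next lemma, fast vertices are defined by $Q_1$ at scale $s=s_1$.

\begin{lemma}[Pieces]\label{lem:pieces}
Let $B\subseteq V$ be given by a membership oracle. There is a random partition $\textsc{Pieces}(B)$ of $V$, with singletons outside $B$, that has the following properties.
\begin{enumerate}
\item The piece of a given vertex can be found with $O(s^3)$ membership queries and $O(s^5t_1)$ adjacency queries.
\item If $B$ contains $O(n/K)$ fast vertices, the expected number of edges of $G_B$ between pieces is $O(n/K)$.
\item For every $f:V\to[m]$, there is $f':V\to[m]$ that is constant on pieces, has $O(D\,\partial f)$ bichromatic edges in $G_B$, and differs from $f$ on $O(KD\,\partial f)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We first form clusters and then refine them.

\paragraph{Clusters.}
Let $\hat q_x$ be the empirical distribution of $s^2$ samples from $Q_1(x,\cdot)$, and put $\hat H_x=\max\{\hat q_x-1/s,0\}$. If the total length of these walks exceeds twice its mean, put $\hat H_x=0$ instead. Both $H_x$ and $\hat H_x$ have at most $s$ nonzero entries, and $\E\|\hat q_x-Q_1(x,\cdot)\|_2^2\le s^{-2}$. Hence $\E\|\hat H_x-H_x\|_1=O(s^{-1/2})$.

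Give each vertex $z$ an independent exponential variable $\xi_z$ of mean $1$. The \emph{center} of a nonzero vector $u\ge0$ is the $z$ that minimizes $\xi_z/u(z)$. If $u\le v$ and $u(z)>0$, then $u$ and $v$ both have center $z$ with probability
\[
\Bigl(\sum_y\max\Bigl\{\frac{u(y)}{u(z)},\frac{v(y)}{v(z)}\Bigr\}\Bigr)^{-1}\ge\frac{u(z)}{\|v\|_1}.
\]
Compare two vectors $u,u'$ with their coordinatewise maximum. It follows that they fail to share a center with probability at most $\|u-u'\|_1/\|u\|_1$.

Keep an edge $xy$ of $G_B$ if $\hat H_x$ and $\hat H_y$ share a center. The \emph{clusters} are the resulting components, except that components with more than $s^3$ vertices are broken into singletons. A breadth-first search finds the cluster of a vertex within the bounds of item~1.

If $x$ is not fast, then $\|\hat H_x\|_1\ge1/2$ except with probability $O(s^{-1/2})$. An edge $xy$ at such a vertex is therefore dropped with probability at most $2\|H_x-H_y\|_1+O(s^{-1/2})$. By Lemma~\ref{lem:smooth} and $t_1=K^2D$, these bounds sum to $O(n/K)$.

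It remains to count the vertices in oversized components. Let $N_z=|\{x:\hat H_x(z)>0\}|$. This is a sum of independent indicators, and its mean is at most $s$ by Markov's inequality. The expected number of vertices in oversized components is therefore at most $\sum_z\E N_z^2/s^3\le2n/s$. Under the hypothesis of item~2, the expected number of edges of $G_B$ between clusters is thus $O(n/K)$.

\paragraph{Refinement.}
Give a vertex of a piece $X$ the weight $1/K$ plus the number of its edges in $G_B$ that leave $X$. Write $\omega$ for total weight. Put $\rho=1/\log_2(K(d+1)s^3)=\Theta(1/D)$. Starting from the clusters, split a piece $X$ whenever it has a cut with
\begin{equation}\label{eq:split}
|E(S,X\setminus S)|<\frac\rho8\min\{\omega(S),\omega(X\setminus S)\}.
\end{equation}
We choose these cuts by a fixed rule inside each cluster, so no further queries are needed.

Let $\Psi(w)=w(1+\rho\log_2(Kw))$. On the range $[1/K,(d+1)s^3]$ of possible weights, $w\le\Psi(w)\le2w$ and $\Psi'\le4$. If the two sides of a split have weights $w_1\le w_2$, then
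\[
\Psi(w_1)+\Psi(w_2)\le\Psi(w_1+w_2)-\rho w_1.
\]
The split adds less than $\rho w_1/8$ to the weight of each side. So $\sum_X\Psi(\omega(X))$ never increases, and the total weight at most doubles. This proves item~2.

For item~3, let $f'$ take on each piece $X$ the color of largest weight in $X$. Every other color class $S\subseteq X$ has at most half the weight of $X$. Since~\eqref{eq:split} fails, $\omega(S)\le(8/\rho)|E(S,X\setminus S)|$. The recolored vertices therefore have total weight $O(D\,\partial f)$. Their number is at most $K$ times this weight. Every new bichromatic edge of $G_B$ leaves a piece at a recolored vertex, so it is counted in this weight.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Choose $c$ so that Lemma~\ref{lem:no} gives $\partial f\le\Gamma\phi^2n$ for NO instances. We run \textsc{Round} with $\eta=\varepsilon/2$ and $\sigma=400\Lambda_1t_1\Gamma\phi^2$. Since $D^{12}\le\phi^{-2}$,
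\begin{equation}\label{eq:sigma}
\sigma K=O\bigl(\varepsilon^{-30}\,\Gamma^6D^{11}\phi^2\bigr)=O\bigl(\varepsilon^{-30}/\ln^2(1/\phi)\bigr)=o(1).
\end{equation}

\paragraph{Query complexity.}
Constants in this paragraph may depend on $\varepsilon$. There are $\exp(O(n/r_1^2))$ candidates. By Hoeffding's inequality and a union bound, $O(\phi^{-2}n/r_1^2)$ uniform vertices and their neighbors suffice for Step~2, with probability $0.99$. For small $c_1$, every set $N(x)$ has at most $e^D$ vertices. Running the probes of these vertices determines $g(x)$ for all candidates at once. Including the stored walks, the expected cost of Steps~1--3 is at most
\[
\phi^{-O(1)}e^Dn/r_1\le ne^{-(2-o(1))D}.
\]

A membership query to $B$ costs at most $\phi^{-O(1)}e^Dr_1\le s_1$ queries. By Lemma~\ref{lem:pieces}, one step of $Q_2$ costs at most $s_1^6$ queries. Step~5 needs $O(n/r_2^2)$ pairs $(x,y)$, with $x$ uniform and $y\sim Q_2(x,\cdot)$, together with their probes. The expected cost of Steps~4--6 is at most $\phi^{-O(1)}s_1^6n/r_2=\phi^{-O(1)}n/s_1$. By Markov's inequality, the budget is exhausted with probability $o(1)$.

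From now on we assume that all estimates are accurate. Whenever we use a bound on an expectation, we assume that the quantity is at most $100$ times that bound. These assumptions and Lemma~\ref{lem:round} fail with total probability below $1/3$.

\paragraph{Soundness.}
Let $G\notin\cP_{\kappa\alpha,\psi}$, and let $f$ be given by Lemma~\ref{lem:no}. Color the anchors of Step~1 by $f$. By Lemmas~\ref{lem:smooth} and~\ref{lem:seeds}, the induced coloring differs from $f$ on at most $\sigma n$ seeds. Lemma~\ref{lem:round} and~\eqref{eq:sigma} give a candidate whose three quantities in Step~2 are at most $\varepsilon\phi/2$, $\alpha-\beta+\varepsilon/2$ and $1/(2K)$. So the algorithm does not accept in Step~3.

Whichever set $B$ is chosen, let $f'$ be given by item~3 of Lemma~\ref{lem:pieces}. It differs from $f$ on $O(KD\Gamma\phi^2n)=o(n)$ vertices. By Lemma~\ref{lem:smooth},
\[
\nu(Q_2,f')=O(t_2D\Gamma\phi^2)=O\bigl(\Gamma D^2/(\varepsilon^2K)\bigr)=O(\varepsilon^4).
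\]
Color the anchors of Step~4 by $f'$. By Lemma~\ref{lem:seeds}, the induced coloring $a$ differs from $f'$ on $O(\varepsilon^2n)$ seeds. Its classes therefore have size at most $(\alpha-\beta+O(\varepsilon^2))n$, and $\operatorname{conflict}(a)=O(\varepsilon^2)$. For small $\varepsilon$, the algorithm rejects.

\paragraph{Completeness.}
Let $U$ be a core, and suppose that the algorithm reaches Step~4. The chosen candidate satisfies $\partial g\le2\varepsilon\phi n$ and $|Z_1\cap B|\le2n/K$. Each of its classes other than $B$ has size at most $(\alpha-\beta/4)n$. We show in three steps that the algorithm accepts.

First, the core lies almost entirely in $B$. Apply Lemma~\ref{lem:yes} to the indicator vectors of the values of $g$. It shows that $g$ takes a single value on all but $4\varepsilon n$ vertices of $U$. Since $4\varepsilon<\beta/4$, this value is $\bot$.

Second, almost all of the core consists of seeds. By Lemma~\ref{lem:seeds}, $B$ contains $O(n/K)$ vertices that are fast for $Q_1$. By Lemma~\ref{lem:pieces}, $G_B$ has $O(n/K)$ edges between pieces. For $Q_2$ at scale $s_2$, the bounds in items~2 and~3 of Lemma~\ref{lem:smooth} are therefore
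\begin{equation}\label{eq:grad}
O\bigl(n\sqrt{D/(Kt_2)}\bigr)=O(\varepsilon\phi n).
\end{equation}
At most $2\varepsilon\phi n$ edges of $G$ leave $B$. If we set the functions in Lemma~\ref{lem:smooth} to zero outside $B$, then~\eqref{eq:grad} also bounds their gradients summed over all of $G$.

Let $u(x)$ be the heavy part of row $x$ of $Q_2$ for $x\in B$, and zero otherwise. Each coordinate of $u$ is nonzero on fewer than $s_2<|U|/2$ vertices, so its median is zero. Lemma~\ref{lem:yes} gives $\sum_{x\in U}\|u(x)\|_1=O(\varepsilon n)$. Hence all but $O(\varepsilon n)$ vertices of $U$ are fast for $Q_2$. By Lemma~\ref{lem:seeds}, the set $Y=U\cap B\cap Z_2$ has at least $(\alpha-O(\varepsilon))n$ vertices.

Third, a coloring with small conflict is almost constant on $Y$. Let $a:Z_2\to[m]$ have $\operatorname{conflict}(a)\le2\varepsilon$. Put $h_i=Q_2\one_{a^{-1}(i)}$ on $B$ and $h_i=0$ elsewhere. By~\eqref{eq:grad} and Lemma~\ref{lem:yes}, there are numbers $\bar h_i$ with
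\[
\sum_{i\in[m]}\sum_{x\in U}|h_i(x)-\bar h_i|=O(\varepsilon n).
\]
Since $Q_2$ is stochastic and positive semidefinite,
\[
\sum_{i\in[m]}\sum_{x\in Y}h_i(x)\ge\langle\one_Y,Q_2\one_Y\rangle\ge|Y|^2/n\ge\alpha^2n/4 .
\]
So some color $i$ has $\bar h_i\ge\alpha^2/(8m)$. For this color,
\[
2\varepsilon n\ge\sum_{x\in Y:\,a(x)\ne i}h_i(x)\ge\bar h_i\,|Y\setminus a^{-1}(i)|-O(\varepsilon n).
\]
Thus $|a^{-1}(i)|\ge(\alpha-O(\varepsilon))n>(\alpha-\beta/4)n$ for small $\varepsilon$. No coloring passes the test in Step~6, and the algorithm accepts. \qed

\section{The lower bound for endpoint testers}\label{sec:lower}

This section is independent of the previous one, and some letters are reused.

\begin{theorem}[Formal version of Theorem~\ref{thm:lower-informal}]
Let $d=10$. For every $\delta\in(0,1)$ there is $C$ such that the following holds for infinitely many $N$ and all $\phi\in[N^{-\delta/10},1/C]$. For some $n=\Theta_\delta(N/\phi^3)$, no endpoint tester with at most $n^{1-\delta}$ samples distinguishes the $n$-vertex graphs in $\cP_{1,\phi}$ from those outside $\cP_{3/4,C\phi^2}$.
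\end{theorem}

We use two known results. First, for infinitely many $N$ there is a $6$-regular graph on $N$ vertices with girth $\Omega(\log N)$ whose adjacency eigenvalues, except the largest, have absolute value at most $2\sqrt5$~\cite{LPS88}. Second, a symmetric stochastic matrix $P$ supported on the edges and the diagonal of a graph satisfies the Carne--Varopoulos bound $P^t(u,v)\le2\exp(-\operatorname{dist}(u,v)^2/(2t))$~\cite{Car85}.

\begin{proof}
Let $A$ be such a $6$-regular graph. Obtain $A_\ell$ by replacing each edge with a path of $\ell=\lfloor c_0/\phi\rfloor$ edges, where $c_0$ is a small absolute constant. Let $w$ be the least even integer above $1/(C\phi^2)$. Let $X$ be a cubic graph on $w$ vertices with spectral gap $\Omega(1)$, and fix a vertex $o$ of $X$.

For a signing $\sigma$ of the edges of $A_\ell$, the graph $G_\sigma$ has vertex set $V(A_\ell)\times V(X)\times\{\pm1\}$. Its edges join
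\begin{itemize}[itemsep=0pt]
\item $(u,x,i)$ to $(v,x,\sigma_{uv}i)$, for $uv\in E(A_\ell)$;
\item $(u,x,i)$ to $(u,y,i)$, for $xy\in E(X)$;
\item $(u,o,1)$ to $(u,o,-1)$.
\end{itemize}
It has $n=\Theta(N\ell w)$ vertices and maximum degree $10$. In the YES instance, exactly one edge of each subdividing path is negative. In the NO instance, all edges are positive. In both, we rename the vertices by swapping the two sheets above each $u$ independently with probability $1/2$. After this renaming, the signs on any forest in $A_\ell$ are independent and uniform.

\paragraph{The promises.}
The bipartite double cover of $A$ has a constant spectral gap, so its subdivision has conductance $\Omega(1/\ell)$. The YES instance contains the Cartesian product of this subdivision with $X$ as a spanning subgraph. Applying Lemma~\ref{lem:yes} in each factor, with means in place of medians at the cost of a factor $2$, shows that the product also has conductance $\Omega(1/\ell)$. This is at least $\phi$ for small $c_0$.

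In the NO instance, the two sheets are joined by $n/(2w)$ edges. A set of at least $3n/4$ vertices has at least $n/4$ vertices in each sheet. Its inner conductance is thus at most $2/(dw)<C\phi^2$.

\paragraph{Long walks.}
On functions that are even in the last coordinate, the lazy walk does not depend on $\sigma$. On odd functions, each copy of $X$ contributes to the Laplacian form the quantity
\[
\sum_{xy\in E(X)}(h(x)-h(y))^2+2h(o)^2=\Omega(\|h\|_2^2/w).
\]
To see this bound, let $\bar h$ be the mean of $h$. The first sum is $\Omega(\|h-\bar h\|_2^2)$, and $\bar h^2\le2h(o)^2+2\|h-\bar h\|_2^2$.

So the lazy walk has norm $1-\Omega(1/w)$ on odd functions. Hence there is $t_0=O(w\ln n)$ such that every walk of length at least $t_0$ has an endpoint law within $n^{-2}$, in total variation, of a law that does not depend on $\sigma$.

\paragraph{Short walks.}
Project a walk of length below $t_0$ to $A_\ell$. By the Carne--Varopoulos bound and a union bound, it stays within distance $\sqrt{20t_0\ln n}$ of its start, except with probability $n^{-2}$. It then stays above a ball of $A$ with radius
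\[
\rho=O(\sqrt w\,\ln n/\ell)+2=O(\ln N/\sqrt C)+2,
\]
centered at a vertex of $A$ nearest to the start.

Draw all the starts in advance. There are at most $n^{1-\delta}\le N^{1-\delta/2}$ of them. For large $C$, a new ball meets a given ball with probability $O(5^{2\rho}/N)\le N^{-1+\delta/4}$. Let $k=\lceil4/\delta\rceil+2$. The expected number of connected $k$-sets in the intersection graph of the balls is at most $k^kN^{1-(k-1)\delta/4}=o(1)$.

With probability $1-o(1)$, every component of the union of the balls therefore has diameter at most $2k\rho$. For large $C$, this is below a third of the girth of $A$. The union is then a forest, and its signs have the same distribution in both instances.

We can thus couple the two executions so that all answers agree with probability $1-o(1)$. The two acceptance probabilities differ by $o(1)$.
\end{proof}

\end{document}
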